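\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Ab}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Equidistribution of Engel words on groups of Lie type of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Engel word map has geometrically irreducible generic fibre on every simply connected semisimple group, in every characteristic. Hence Engel words are almost uniformly distributed on the finite simple groups of Lie type of bounded rank. The same holds for all left-normed commutators with arbitrary repetitions of letters. These results follow from a criterion in terms of the Alexander polynomial of a word.
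\end{abstract}

\maketitle

\section{Introduction}

A word $w$ in $d$ letters defines a map $w\colon \Gamma^d\to\Gamma$ on every group $\Gamma$. One calls $w$ \emph{almost uniform} on a family of finite groups if
$$\sum_{g\in\Gamma}\left|\frac{|w^{-1}(g)|}{|\Gamma|^d}-\frac1{|\Gamma|}\right|\longrightarrow 0\qquad\text{as } |\Gamma|\to\infty$$
within the family. It is a basic problem to decide which words are almost uniform on finite simple groups, see \cite{GS,Shalev,BGK,LST}. A natural test case is given by the Engel words
$$e_1=[x,y]:=xyx^{-1}y^{-1},\qquad e_{n+1}=[e_n,y].$$
In this article we settle this case for all families of groups of Lie type of bounded rank. Alternating groups and families of unbounded rank are not treated.

The first results are due to Garion and Shalev \cite{GS}, who proved that the commutator, and iterated commutators in distinct letters, are almost uniform on finite simple groups. Larsen, Shalev and Tiep \cite{LST} obtained the same for products of two non-trivial words in disjoint sets of letters. They also showed that in bounded rank the problem is a geometric one: it asks whether the general fibre of the word map on a simply connected group is irreducible. They verified this when the exponent sums of the word have greatest common divisor one.

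None of these results applies to $e_n$ for $n\geq 2$. Bandman, Garion and Grunewald \cite{BGG} proved that Engel words are almost uniform on $PSL_2(q)$, and Bandman and Kunyavski\u{\i} \cite{BK} gave criteria for equidistribution on $SL_2(q)$ in terms of the trace polynomial. Both works use trace coordinates that are special to rank one. In higher rank the image of an Engel word has been studied \cite{ET,Gordeev}, but we are not aware of a published result on its distribution, even for $PSL_3(q)$.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, and $G$ is a simply connected semisimple group over $k$ with Weyl group $W$. Let $\Fb$ be the free group on $x,y$. Every $w\in\Fb'$ has an Alexander polynomial $f_w\in\Zb[s^{\pm1},t^{\pm1}]$, whose definition is recalled in Section \ref{free}. We call $w$ \emph{admissible for $G$} if there are $\sigma\in W$ and coprime integers $i,j$ such that
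$$(1-\xi)\,f_w(\xi^i,\xi^j)\neq0$$
for every complex eigenvalue $\xi$ of $\sigma$ in the reflection representation. Our general result reads as follows.

\begin{thm}\label{main}
Let $w\in\Fb'$, and assume that the coefficients of $f_w$ have greatest common divisor one. There is a finite set $S$ of primes, depending only on $w$, with the following property. If $p\notin S$ and $w$ is admissible for $G$, then the generic fibre of $w\colon G\times G\to G$ is geometrically irreducible.
\end{thm}

For Engel words no group and no characteristic has to be excluded. In fact we can allow any left-normed commutator $[z_1,\dots,z_n]:=[[z_1,\dots,z_{n-1}],z_n]$.

\begin{thm}\label{engel}
Let $w=[z_1,\dots,z_n]$, where $n\geq2$ and $z_1,\dots,z_n$ are letters from $\{x_1,\dots,x_d\}$, not necessarily distinct, with $z_1\neq z_2$. For example, $w$ may be any Engel word.
\begin{enumerate}
\item For all $k$ and $G$, the generic fibre of $w\colon G^d\to G$ is geometrically irreducible.
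\item For every $r$, the word $w$ is almost uniform on the finite simple groups of Lie type of rank at most $r$.
\end{enumerate}
\end{thm}

The components of the general fibre form a finite cover of the space of semisimple conjugacy classes, and we study this cover by evaluating $w$ on three kinds of subgroups. A Borel subgroup provides a point over the identity at which the cover is \'etale. The normalizer of a maximal torus then shows that the cover comes from an isogeny of tori. Finally, a non-trivial isogeny can be detected on a subgroup $SL_2$.

\vspace{0.2cm}

Section \ref{prel} collects the facts we need about free groups, algebraic groups and word maps. Theorem \ref{main} is proved in Section \ref{mainsec}. In Section \ref{special} we prove Theorem \ref{engel} and list some remaining questions.

\section{Preliminaries and known results}\label{prel}

\subsection{Words and their polynomials}\label{free}

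The group $\Fb'/\Fb''$ is a module over $\Zb[s^{\pm1},t^{\pm1}]$, where $s$ and $t$ act as conjugation by $x$ and $y$. This module is free of rank one, with basis $[x,y]$. For $w\in\Fb'$ we define $f_w$ by
$$w\equiv f_w(s,t)\cdot[x,y]\mod \Fb''.$$

Fix a spelling of $w$, not necessarily reduced, and let $x^{\varepsilon_1},\dots,x^{\varepsilon_l}$ with $\varepsilon_\mu=\pm1$ be the successive occurrences of $x^{\pm1}$. Let $g_\mu\in\Fb$ be the initial segment that ends just before the $\mu$-th occurrence if $\varepsilon_\mu=1$, and just after it if $\varepsilon_\mu=-1$. In every group we have
\begin{equation}\label{fox}
w(nx,y)=\bigl(g_1n^{\varepsilon_1}g_1^{-1}\bigr)\cdots\bigl(g_ln^{\varepsilon_l}g_l^{-1}\bigr)\cdot w(x,y),
\end{equation}
where $g_\mu$ is evaluated at $(x,y)$. Let $\bar g_\mu$ be the monomial in $s,t$ obtained by abelianizing $g_\mu$. The abelianized Fox derivative of $w$ is
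\begin{equation}\label{delta}
\Delta_w:=\sum_\mu\varepsilon_\mu\bar g_\mu=(1-t)\,f_w(s,t).
\end{equation}
Indeed, $w\mapsto\Delta_w$ induces a module homomorphism on $\Fb'/\Fb''$, and $\Delta_{[x,y]}=1-t$.

\begin{definition}
A word $w\in\Fb'$ is \emph{monic} if, for some spelling and some homomorphism $\nu\colon\Fb\to\Zb$, the sequence $\nu(g_1),\dots,\nu(g_l)$ attains its maximum exactly once and its minimum exactly once.
\end{definition}

Conditions of this kind are familiar from Brown's work on one-relator groups \cite{Brown}. If $w$ is monic, then $\Delta_w$ has a coefficient $\pm1$, so the coefficients of $f_w$ have greatest common divisor one.

\subsection{Algebraic groups}

Let $B=TU$ be a Borel subgroup of $G$, with maximal torus $T$ of dimension $r$ and unipotent radical $U$. Let $X$ be the character lattice of $T$. For a lattice $\Lambda$ we write $k[\Lambda]$ for its group algebra and $k(\Lambda)$ for the field of fractions. Since $G$ is simply connected, the simple coroots form a basis of the lattice dual to $X$.

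The fundamental characters define the Steinberg map
$$\chi=(\chi_1,\dots,\chi_r)\colon G\to A:=T/W\cong\Ab^r,\qquad k[A]=k[X]^W.$$
We use the following facts, valid in every characteristic, see \cite{Steinberg}.
\begin{enumerate}
\item[(S1)] An element of $U$ is regular if its coordinates at all simple roots are non-zero.
\item[(S2)] The differential of $\chi$ is surjective at every regular element.
\item[(S3)] For general $h\in T$, the fibre $\chi^{-1}(\chi(h))$ is the conjugacy class of $h$, and it is isomorphic to $G/T$.
\end{enumerate}

Let $C_m\in\Zb[Z]$ be the monic Chebyshev polynomial, defined by $C_m(z+z^{-1})=z^m+z^{-m}$. We have $C_m(2)=2$, $C_m'(2)=m^2$ and $C_m\circ C_{m'}=C_{mm'}$.

\subsection{Fibres of word maps}

By a theorem of Borel \cite{Borel}, the map $w\colon G^d\to G$ is dominant for every non-trivial word $w$. We write $\delta(w,G)$ for the number of irreducible components of its geometric generic fibre. The link with finite groups is the following part of \cite[Theorem 2]{LST}.

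\begin{thm}[Larsen, Shalev, Tiep]\label{lst}
Let $w$ be a non-trivial word. Suppose that $\delta(w,G)=1$ for every simply connected semisimple group $G$ in every positive characteristic. Then $w$ is almost uniform on every family of finite simple groups of Lie type of bounded rank.
\end{thm}

Embed $K:=k(A)$ in $k(G^d)$ by means of $\chi\circ w$, and let $L$ be the field of those elements of $k(G^d)$ which are separably algebraic over $K$. Let $Y$ be the normalization of $A$ in $L$. Since $G^d$ is normal, $\chi\circ w$ factors as
$$G^d\xrightarrow{\ \omega\ }Y\xrightarrow{\ \pi\ }A,$$
where $\pi$ is finite and separable. Set $y_0:=\omega(1,\dots,1)$. As $\pi$ has finite fibres, $\omega$ is constant on every connected subset on which $\chi\circ w$ is constant.

\begin{lem}\label{components}
Let $w$ be a non-trivial word.
\begin{enumerate}
\item We have $\delta(w,G)=[L:K]$.
\item If a non-trivial word $w'$ arises from $w$ by substituting words for the letters, then $\delta(w,G)\leq\delta(w',G)$.
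\end{enumerate}
\end{lem}

\begin{proof}
Consider a dominant morphism of irreducible varieties. The number of irreducible components of a general fibre equals that of the geometric generic fibre. This number is the degree of the separable closure of the smaller function field in the larger one, see \cite[4.5 and 9.7]{EGA}. Thus the general fibre of $\chi\circ w$ has $[L:K]$ components. By (S3), this fibre is the bundle $G\times^Tw^{-1}(h)$ over $G/T$, for general $h\in T$. Since $G$ and $T$ are connected, it has as many components as $w^{-1}(h)$. This gives (1).

For (2), write $w'=w\circ\theta$ with $\theta\colon G^{d'}\to G^d$. The map $\pi\circ\omega\circ\theta=\chi\circ w'$ is dominant, and hence so is $\omega\circ\theta$. Therefore $L$ embeds in $k(G^{d'})$ over $K$, and (1) applies.
\end{proof}

\section{The main result}\label{mainsec}

In this section $w$ is a non-trivial element of $\Fb'$, and $Y,\omega,\pi,y_0$ are as above. We begin with the Borel subgroup. The use of the metabelian quotient to produce unipotent values of a word appears in \cite{BZ} for $SL_2$. Here we also need the differential at such a value.

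\begin{lem}\label{etale}
Assume that $f_w$ is non-zero in $k[s^{\pm1},t^{\pm1}]$. Then $\pi$ induces an isomorphism of completed local rings $\Oh_{A,\chi(1)}\to\Oh_{Y,y_0}$.
\end{lem}

\begin{proof}
Since $w(B\times B)\subset U$, the map $\omega$ takes the constant value $y_0$ on $B\times B$. We look for a point of $B\times B$ at which $\chi\circ w\colon G\times G\to A$ is smooth.

Every root $\alpha\colon T\to\Gm$ is surjective. By \eqref{delta} we can therefore choose $a,b\in T$ such that $\Delta_w(\alpha(a),\alpha(b))\neq0$ for all roots $\alpha$. Let $n\in U$ have coordinate $1$ at each simple root, and put $u:=w(na,b)$. We have $w(a,b)=1$. Hence \eqref{fox} shows that the coordinate of $u$ at a simple root $\alpha$ is $\Delta_w(\alpha(a),\alpha(b))$. By (S1), $u$ is regular.

Identify the tangent spaces of $G$ with its Lie algebra $\mathfrak g$ by right translation, and let $\mathfrak b$ be the Lie algebra of $B$. By \eqref{fox}, the differential of $w$ at $(na,b)$ in the first variable is
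$$\sum_\mu\varepsilon_\mu\,{\rm Ad}\bigl(g_\mu(na,b)\bigr).$$
This operator preserves $\mathfrak b$. It acts triangularly on $\mathfrak g/\mathfrak b$, with diagonal entries $\Delta_w(\alpha(a),\alpha(b))$ for $\alpha<0$. Thus its image together with $\mathfrak b$ spans $\mathfrak g$.

Next, $d\chi_u$ vanishes on $\mathfrak b$. Indeed, $\chi|_B$ factors through the projection $B\to T$, so it suffices to see that $\chi|_T$ has zero differential at $1$. The Lie algebra of $T$ is spanned by the tangent vectors of the simple coroots. For a coroot $\alpha^\vee$, the function $\chi_j(\alpha^\vee(z))$ is a polynomial in $z+z^{-1}$, and so its derivative at $z=1$ is zero.

By (S2) it follows that $\chi\circ w$ has surjective differential at $(na,b)$. Choose a smooth locally closed subvariety $Z$ through this point such that $\chi\circ w|_Z$ is \'etale there. The composition
$$\Oh_{A,\chi(1)}\longrightarrow\Oh_{Y,y_0}\longrightarrow\Oh_{Z,(na,b)}$$
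is an isomorphism. The middle ring is a domain of dimension $r$, because $Y$ is a normal variety. The second map is a surjection onto a ring of the same dimension, and hence is injective. So both maps are isomorphisms.
\end{proof}

We now evaluate $w$ on an element of $T$ and an element of its normalizer. This substitution is due to Got\^o \cite{Goto} for the commutator. Elkasapy and Thom \cite{ET} extended it to other words, by means of a Laurent polynomial and a change of basis in $\Fb$, in order to prove surjectivity on $SU(n)$. Combined with Lemma \ref{etale}, it determines the shape of $Y$.

\begin{proposition}\label{lattice}
Assume that $f_w$ is non-zero in $k[s^{\pm1},t^{\pm1}]$ and that $w$ is admissible for $G$. Then there is a $W$-stable lattice $X_1$ with $X\subset X_1\subset X\otimes\mathbb Q$, such that $[X_1:X]$ is invertible in $k$ and
$$k[Y]=k[X_1]^W$$
as an extension of $k[A]=k[X]^W$. The point $y_0$ is the image of the identity of the torus $T_1$ with character lattice $X_1$. In particular, $\delta(w,G)=[X_1:X]$.
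\end{proposition}

\begin{proof}
Take $\sigma,i,j$ as in the definition of admissibility, and let $c\in N_G(T)$ represent $\sigma$. Since $i$ and $j$ are coprime, there is a basis $v_1,v_2$ of $\Fb$ in which $y$ has exponent sums $i$ and $j$ respectively. The class of $[v_1,v_2]$ is again a basis of the module $\Fb'/\Fb''$. So it equals $\pm s^at^b\cdot[x,y]$ for some $a,b\in\Zb$.

For $h\in T$, evaluate at $(x,y)=(h,c)$ in the metabelian group $T\langle c\rangle$. Here $s$ acts trivially on $T$, while $t$ acts as $\sigma$, and $[h,c]=(1-\sigma)h$ in additive notation. We obtain
$$w\bigl(v_1(h,c),v_2(h,c)\bigr)=\psi(h),\qquad \psi:=\pm\sigma^b(1-\sigma)f_w(\sigma^i,\sigma^j)\in{\rm End}(T).$$
By admissibility $\psi$ is an isogeny. Choose $\psi'\in{\rm End}(T)$ and $N\geq1$ with $\psi\psi'=N$, and define
$$\gamma\colon T\to Y,\qquad\gamma(h):=\omega\bigl(v_1(\psi'(h),c),\,v_2(\psi'(h),c)\bigr).$$
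Then $\pi(\gamma(h))=\chi(h^N)$. Moreover $\gamma(1)=\omega(c^i,c^j)=y_0$, because $w$ is trivial on the connected set $\{(g^i,g^j)\mid g\in G\}$.

For $\rho\in W$, the map $\gamma\circ\rho$ has the same two properties. By Lemma \ref{etale}, $\gamma$ and $\gamma\circ\rho$ induce the same homomorphism $\Oh_{Y,y_0}\to\Oh_{T,1}$. Since $k[T]$ embeds in $\Oh_{T,1}$, we conclude that $\gamma\circ\rho=\gamma$. As $\gamma$ is dominant, it gives inclusions
$$k(NX)^W=K\subset L\subset k(X)^W.$$

Write $N=QN_0$, where $N_0$ is invertible in $k$ and $Q$ is a power of $p$, with $Q=1$ if $p=0$. The extension $k(X)/k(QX)$ is purely inseparable, whereas $L/K$ is separable. Hence $L\subset k(QX)^W$. After dividing all lattices by $N$, this reads
$$k(X)^W=K\subset L\subset k(N_0^{-1}X)^W.$$
The extension $k(N_0^{-1}X)/K$ is Galois with group ${\rm Hom}(N_0^{-1}X/X,k^\times)\rtimes W$. The subgroup fixing $L$ contains $W$. It is therefore of the form $H\rtimes W$, with $H$ a $W$-stable subgroup of the first factor.

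Let $X_1\subset N_0^{-1}X$ be the annihilator of $H$. Then $L=k(X_1)^W$. The ring $k[X_1]^W$ is normal and integral over $k[A]$, so it equals $k[Y]$. The description of $y_0$ follows from $\gamma(1)=y_0$, and the formula for $\delta(w,G)$ from Lemma \ref{components}.
\end{proof}

For instance, the word $[x,y]^2$ has $X_1\supset\frac12X$, since a general element of $T$ has $2^r$ square roots. We show next that $X_1\neq X$ can only happen if the trace of $w$ on $SL_2$ looks like the trace of a power. Set
$$R:=k[SL_2\times SL_2],\qquad\tau:=\tr w(x,y)\in R.$$
By Borel's theorem, $\tau$ is not constant.

\begin{definition}
The word $w$ is \emph{of Chebyshev type over $k$} if $\tau=C_\ell(P)$ for some prime $\ell\neq p$ and some $P\in R$ with $P(1,1)=2$.
\end{definition}

\begin{proposition}\label{criterion}
Assume that $f_w$ is non-zero in $k[s^{\pm1},t^{\pm1}]$ and that $w$ is admissible for $G$. If $\delta(w,G)>1$, then $w$ is of Chebyshev type over $k$.
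\end{proposition}

\begin{proof}
Let $X_1$ and $T_1$ be as in Proposition \ref{lattice}, so that $X_1\neq X$. Since $X$ is dual to the coroot lattice, there is a simple root $\alpha$ with $\langle X_1,\alpha^\vee\rangle=\frac1m\Zb$ and $m>1$. The integer $m$ is invertible in $k$. The cocharacter $\eta:=m\alpha^\vee$ of $T_1$ is primitive, and so $\eta\colon\Gm\to T_1$ is injective.

The reflection in $\alpha$ inverts $\alpha^\vee$ and $\eta$. Thus these cocharacters induce morphisms
$$\bar\alpha\colon\Ab^1\to A,\qquad\bar\eta\colon\Ab^1\to Y=T_1/W,$$
where the coordinate on $\Ab^1$ is $z+z^{-1}$. They satisfy $\pi\circ\bar\eta=\bar\alpha\circ C_m$ and $\bar\eta(2)=y_0$.

The map $\bar\eta$ is injective outside a finite set. Indeed, for $\rho\in W$ the subtori $\rho\eta(\Gm)$ and $\eta(\Gm)$ either have finite intersection or coincide. In the second case $\rho\eta=\pm\eta$ by primitivity, and $\rho\eta(z)=\eta(z')$ forces $z'=z^{\pm1}$.

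Let $\varphi\colon SL_2\to G$ be the homomorphism attached to $\alpha$, and put $\omega_\alpha:=\omega\circ(\varphi\times\varphi)$. Since $\chi\circ\varphi=\bar\alpha\circ\tr$, we have $\pi\circ\omega_\alpha=\bar\alpha\circ\tau$. Let $\widehat R$ be the completion of $R$ at $(1,1)$. As $C_m'(2)=m^2\neq0$, Hensel's lemma provides $P\in\widehat R$ with constant term $2$ and $C_m(P)=\tau$. The two maps $\omega_\alpha$ and $\bar\eta\circ P$ from ${\rm Spec}\,\widehat R$ to $Y$ send the closed point to $y_0$, and they agree after composition with $\pi$. By Lemma \ref{etale} they are equal. In particular,
$$(\bar\eta^*\Phi)(P)\in R\qquad\text{for all }\Phi\in k[Y].$$

The element $P$ is transcendental over $k$, since $\tau$ is. Let $E\subset k(P)$ be the field generated over $k$ by $\tau$ and all $(\bar\eta^*\Phi)(P)$. The extension $k(P)/E$ is purely inseparable, because $\bar\eta$ is generically injective. It is also separable, because $E$ contains $\tau=C_m(P)$. Hence $P\in E$, so that $P$ lies in the field of fractions of $R$. Being integral over the normal ring $R$, it lies in $R$. Finally, for a prime divisor $\ell$ of $m$ we have $\tau=C_\ell(C_{m/\ell}(P))$.
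\end{proof}

It remains to exclude Chebyshev type, which is a question about $SL_2$ alone. We give two criteria. The first one works in every characteristic.

\begin{lem}\label{monic}
A monic word is not of Chebyshev type over any field $k$.
\end{lem}

\begin{proof}
Let $\nu$ be as in the definition, and let $M_-<M_+$ be the minimum and the maximum of the numbers $\nu_\mu:=\nu(g_\mu)$. With two variables $z,u$, put
$$D:=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\qquad
n:=\begin{pmatrix}1&uz^{-2M_-}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z^{2M_+}&1\end{pmatrix},$$
and substitute $x=nD^{\nu(x)}$ and $y=D^{\nu(y)}$. By \eqref{fox}, the value of $w$ is the ordered product
$$\prod_\mu\left(\begin{pmatrix}1&uz^{2(\nu_\mu-M_-)}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z^{2(M_+-\nu_\mu)}&1\end{pmatrix}\right)^{\varepsilon_\mu}.$$
Its entries lie in $k[z,u]$. At $z=0$ only two factors differ from the identity, and the trace is $2\pm u$.

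Suppose that $\tau=C_\ell(P)$. After our substitution, $P$ becomes an element of $k[z^{\pm1},u]$ which is integral over $k[z,u]$, and hence lies in $k[z,u]$. Setting $z=0$ gives $C_\ell(P(0,u))=2\pm u$. This is impossible, since $C_\ell$ has degree $\ell\geq2$.
\end{proof}

\begin{lem}\label{primitive}
Assume that the coefficients of $f_w$ have greatest common divisor one. There is a finite set $S$ of primes such that $w$ is not of Chebyshev type over $k$ whenever $p\notin S$.
\end{lem}

\begin{proof}
Put $t_1=\tr x$, $t_2=\tr y$ and $t_3=\tr xy$. By the classical trace identities, $\tau$ is a polynomial in $t_1,t_2,t_3$ with integer coefficients. The general fibre of $(t_1,t_2,t_3)\colon SL_2\times SL_2\to\Ab^3$ is a single conjugation orbit. Hence $k(t_1,t_2,t_3)$ is separably closed in the field of fractions of $R$.

If $\tau=C_\ell(P)$ with $\ell\neq p$, then $P$ is separable and integral over $k[\tau]$, and so $P\in k[t_1,t_2,t_3]$. Both $\ell$ and $\deg P$ are bounded by $\deg\tau$. Thus being of Chebyshev type means that one of finitely many systems of polynomial equations over $\Zb$ has a solution in $k$. By the Nullstellensatz, it is enough to show that there is no solution for $k=\overline{\mathbb Q}$.

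Suppose there is one. As $P$ is integral over $\Zb[t_1,t_2,t_3]$, its coefficients are algebraic integers. Consider
$$\kappa:=\tr[x,y]-2=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4.$$
This polynomial is irreducible, and its zero set consists of the traces of pairs of diagonal matrices. On this surface $\tau=2$. So $P$ is constant there, and equal to $2$. Since $\kappa$ is monic in $t_1$, we can write $P=2+\kappa P_1$ and $\tau=2+\kappa\tau_1$, where $P_1$ and $\tau_1$ have algebraic integer coefficients. From $C_\ell'(2)=\ell^2$ we get
\begin{equation}\label{square}
\tau_1\equiv\ell^2P_1\mod\kappa.
\end{equation}

Let us compute $\tau_1$ on the surface $\kappa=0$. Substitute
$$x=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad y=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.$$
By \eqref{fox},
$$w(x,y)=1+z\begin{pmatrix}0&\Delta_w(a^2,b^2)\\ \Delta_w(a^{-2},b^{-2})&0\end{pmatrix}+O(z^2).$$
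For $g\in SL_2$ we have $\tr g-2=-\det(g-1)$. It follows that
$$\tau-2=z^2\,\Delta_w(a^2,b^2)\,\Delta_w(a^{-2},b^{-2})+O(z^3).$$
Divide this by the same formula for the word $[x,y]$, and let $z\to0$. By \eqref{delta}, the value of $\tau_1$ at the diagonal pair with parameters $a,b$ is
$$f_w(a^2,b^2)\,f_w(a^{-2},b^{-2}).$$
By \eqref{square}, all coefficients of this Laurent polynomial are divisible by $\ell$. Since $\mathbb F_\ell[a^{\pm1},b^{\pm1}]$ is a domain, $\ell$ divides $f_w$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the set given by Lemma \ref{primitive}. The polynomial $f_w$ is non-zero over every field. If $p\notin S$ and $w$ is admissible for $G$, then Proposition \ref{criterion} gives $\delta(w,G)=1$.
\end{proof}

Using Lemma \ref{monic} in place of Lemma \ref{primitive}, we obtain the following.

\begin{cor}\label{allp}
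If $w\in\Fb'$ is monic and admissible for $G$, then $\delta(w,G)=1$, whatever the characteristic of $k$.
\end{cor}

Recall that a Coxeter element of $W$ does not have the eigenvalue $1$. This makes admissibility easy to check in many cases.

\begin{example}
The word $w=[x,y]^2\,x[x,y]^3x^{-1}$ has $f_w=2+3s$. It is not monic. However, $f_w$ does not vanish at roots of unity, so $w$ is admissible for every $G$. Hence $\delta(w,G)=1$ for all $G$, outside a finite set of positive characteristics.
\end{example}

\begin{example}
Let $n$ be a power of a prime $\ell$, and suppose that $\ell$ does not divide $f_w(1,1)$. If $\xi\neq1$ is an $n$-th root of unity, then $f_w(1,\xi)\equiv f_w(1,1)\not\equiv0$ modulo $1-\xi$. So $w$ is admissible for $SL_n$. In particular, Theorem \ref{main} applies to $SL_n$ and every word which is congruent to $[x,y]$ modulo $[\Fb',\Fb]$.
\end{example}

\section{Left-normed commutators and open problems}\label{special}

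\subsection{Engel words and other left-normed commutators}

We now check the hypotheses of Corollary \ref{allp} for the words in Theorem \ref{engel}.

\begin{proof}[Proof of Theorem \ref{engel}]
Substitute $x$ for the letter $z_1$ and $y$ for all other letters. This turns $w$ into a word
$$v=[x,y,z_3',\dots,z_n'],\qquad z_3',\dots,z_n'\in\{x,y\}.$$
Suppose that $x$ occurs $a$ times and $y$ occurs $b$ times among $z_3',\dots,z_n'$. For $u\in\Fb'$ we have $f_{[u,x]}=(1-s)f_u$ and $f_{[u,y]}=(1-t)f_u$. Hence
$$f_v=(1-s)^a(1-t)^b.$$
In particular $v\neq1$. Taking $i=j=1$ and a Coxeter element $\sigma$, we see that $v$ is admissible for every $G$.

To show that $v$ is monic, spell out all commutators without cancelling. For a spelled word $u\in\Fb'$, put $N_u:=\sum_\mu\bar g_\mu$, so that the occurrences of $x^{\pm1}$ are counted without signs. Then $N_{u^{-1}}=N_u$, and
$$N_{[x,y]}=1+t,\qquad N_{[u,y]}=(1+t)N_u,\qquad N_{[u,x]}=(1+s)N_u+2.$$
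By induction,
$$N_v=(1+s)^a(1+t)^{b+1}+N',$$
where $N'$ involves only monomials $s^et^{e'}$ with $0\leq e\leq a-1$ and $0\leq e'\leq b$. Define $\nu$ by $\nu(x)=1$ and $\nu(y)=-1$. The maximum of the numbers $\nu(g_\mu)$ is $a$, and it is attained only at the monomial $s^a$. The minimum is $-(b+1)$, and it is attained only at $t^{b+1}$. Both monomials have coefficient $1$ in $N_v$. Thus $v$ is monic.

Corollary \ref{allp} gives $\delta(v,G)=1$, and Lemma \ref{components}(2) gives $\delta(w,G)=1$. This proves (1). Assertion (2) now follows from Theorem \ref{lst}.
\end{proof}

\subsection{Open problems}

Admissibility was used only to dominate $Y$ by a torus. It fails for $SL_n$ if, for some prime $\ell$ dividing $n$, the polynomial $f_w$ vanishes at all pairs of $\ell$-th roots of unity. We do not know whether this has any effect on the fibres.

\begin{question}
Does Theorem \ref{main} hold without the assumption that $w$ is admissible for $G$?
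\end{question}

An $\ell$-th power is of Chebyshev type over every field of characteristic different from $\ell$. We know of no other examples.

\begin{question}
Is every word of Chebyshev type a proper power?
\end{question}

If so, Theorem \ref{main} would hold with $S=\varnothing$.

\begin{thebibliography}{99}

\bibitem{BGG} T. Bandman, S. Garion and F. Grunewald, \emph{On the surjectivity of Engel words on $PSL(2,q)$}, Groups Geom. Dyn. \textbf{6} (2012), 409--439.

\bibitem{BGK} T. Bandman, S. Garion and B. Kunyavski\u{\i}, \emph{Equations in simple matrix groups: algebra, geometry, arithmetic, dynamics}, Cent. Eur. J. Math. \textbf{12} (2014), 175--211.

\bibitem{BK} T. Bandman and B. Kunyavski\u{\i}, \emph{Criteria for equidistribution of solutions of word equations on $SL(2)$}, J. Algebra \textbf{382} (2013), 282--302.

\bibitem{BZ} T. Bandman and Yu. G. Zarhin, \emph{Surjectivity of certain word maps on $PSL(2,\mathbb C)$ and $SL(2,\mathbb C)$}, Eur. J. Math. \textbf{2} (2016), 614--643.

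\bibitem{Borel} A. Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. \textbf{29} (1983), 151--164.

\bibitem{Brown} K. S. Brown, \emph{Trees, valuations, and the Bieri--Neumann--Strebel invariant}, Invent. Math. \textbf{90} (1987), 479--504.

\bibitem{ET} A. Elkasapy and A. Thom, \emph{About Got\^o's method showing surjectivity of word maps}, Indiana Univ. Math. J. \textbf{63} (2014), 1553--1565.

\bibitem{GS} S. Garion and A. Shalev, \emph{Commutator maps, measure preservation, and $T$-systems}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4631--4651.

\bibitem{Gordeev} N. Gordeev, \emph{On Engel words on simple algebraic groups}, J. Algebra \textbf{425} (2015), 215--244.

\bibitem{Goto} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

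\bibitem{LST} M. Larsen, A. Shalev and P. H. Tiep, \emph{Probabilistic Waring problems for finite simple groups}, Ann. of Math. \textbf{190} (2019), 561--608.

\bibitem{Shalev} A. Shalev, \emph{Some results and problems in the theory of word maps}, Erd\H{o}s Centennial, Bolyai Soc. Math. Stud. \textbf{25}, Springer, 2013, 611--649.

\bibitem{Steinberg} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
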